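\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Mb{\overline{M}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\ord{\operatorname{ord}}
\def\Proj{\operatorname{Proj}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}

\begin{document}

\title{The ring of hyperelliptic modular forms of level two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperelliptic modular forms of genus $g$ and level two form a subring of the ring of projective invariants of $2g+2$ ordered points on the line. The larger ring has a known presentation for every $g$, while the subring has been determined only for $g\le 3$. We show that in every genus the forms of weight divisible by four are generated by the reciprocals of Kempe's invariants, one for each perfect matching of the branch points. The relations are generated by quadrics and cubics, and the ring is Cohen--Macaulay. The ring of all forms of even weight is generated in weight at most $10$, with relations in weight at most $20$. The proof filters the ring by products of modules of cusp forms, and presents these modules by means of a vanishing theorem on $\Mb_{0,2g+2}$.
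\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperelliptic curve of genus $g$ is a double cover of the line branched at $n=2g+2$ points $z_1,\dots,z_n$, and an ordering of these points puts a level two structure on its Jacobian. Modular forms on the hyperelliptic locus thereby become projective invariants of $n$ ordered points. This link goes back to Thomae, and Igusa \cite{Igusa67} made it a basic tool for computing rings of modular forms.

The invariants are well understood. Kempe \cite{Kempe} showed that they are generated by the products $\prod_{ij\in M}(z_i-z_j)$, where $M$ runs over the perfect matchings of the points. Howard, Millson, Snowden and Vakil \cite{HMSV1} proved that the relations are generated in degree at most four, and later that quadrics suffice for $n\neq6$ \cite{HMSV2}. They point to hyperelliptic modular forms as an interpretation of their ring.

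An invariant, however, gives a modular form that may have poles along the boundary of the moduli space. The holomorphic forms make up a subring, defined by valuation conditions whose number grows with $g$; see \cite{Igusa67,Tsuyumine}. Its $\Proj$ is the normalized Satake compactification of the hyperelliptic locus. For $g=2$ this is the Igusa quartic \cite{Igusa64}, whereas the invariants give the Segre cubic. For $g=3$ the ring was determined by Freitag and Salvati Manni \cite{FS} in level two, and recently by Cl\'ery and van der Geer \cite{CvdG} in level one. For $g\ge4$ we know of no earlier generating set, and of no earlier bound on generators or relations that is independent of $g$.

Let $A=\bigoplus A_w$ be the ring of hyperelliptic modular forms of genus $g$, level two and even weight $w$, over $\C$ (Definition~\ref{def:A}). Let $R=\bigoplus_k A_{4k}$. We will realize the elements of $R$ as rational functions of the $z_i$. For a perfect matching $M$ put
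\[
Y_M=\prod_{ij\in M,\ i<j}\frac1{z_i-z_j}.
\]

\begin{maintheorem}\label{main}
Let $g\geq1$.
\begin{enumerate}
\item The $(2g+1)!!$ functions $Y_M$ are a basis of $A_4$, and they generate $R$.
\item The ideal of relations among the $Y_M$ is generated by quadrics and cubics. The ring $\bigoplus_k A_{8k}$ is generated by $A_8$, with quadratic relations.
\item The ring $A$ is generated in weights at most $10$, and its relations are generated in weights at most $20$.
\item The ring $R$ is Cohen--Macaulay, and $\Proj A$ has rational singularities.
\end{enumerate}
\end{maintheorem}

Parts (1)--(3) are proved in \S\ref{sec:lifting} and part (4) in \S\ref{sec:CM}. Examples are in \S\ref{sec:examples}. In particular we will see that the fourth powers of the theta constants, which generate $A$ in genus two, fail to do so for $g\ge4$.

The main work is in \S\ref{sec:filtration} and \S\ref{sec:cusp}. As in \cite{HMSV1}, we describe functions by graphs, choose a filtration, present its graded pieces, and lift. Our filtration comes from the Satake boundary, and its pieces are products of modules of cusp forms. Cusp forms of weight at least eight are sections of adjoint line bundles on $\Mb_{0,n}$, so they are subject to Kawamata--Viehweg vanishing. Combining this with Castelnuovo--Mumford regularity would only give bounds that grow with $g$. Instead we resolve the syzygies of the $Y_M$ by line bundles that become nef when at most one half of the boundary is added. For the first term of the resolution one third is enough, and the bound on the relations comes from the inequality $\frac13+\frac12<1$.

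We do not know whether the cubics in (2) are ever needed, or whether $A$ is generated in weights two and four.

\medskip
\noindent{\em Acknowledgments.}
The use of kernel bundles to study syzygies is due to Green, Lazarsfeld and Ein; see \cite{EL}. The complex in Lemma~\ref{lem:taylor} is a form of Taylor's resolution of a monomial ideal. Proposition~\ref{prop:cumulant} is modelled on the expansion of a correlation function into connected parts, the $Y_M$ being the terms in Wick's formula for free fermions. The closest earlier result on $\Mb_{0,n}$ is Keel and Tevelev's presentation of its log canonical ring \cite{KT}.

\section{Hyperelliptic modular forms}

\subsection{Stable pointed rational curves}
For the following facts see \cite{Keel,KM,KT}. Let $V$ be an ordered set of even cardinality $n=2g+2\ge4$. Let $\Mb_V$ be the moduli space of stable rational curves marked by $V$, and $M_V$ its interior. The variety $\Mb_V$ is smooth, projective and rational of dimension $n-3$.

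A \emph{cut} is a partition $V=I\sqcup I^c$ into two sets of size at least two. We name a cut by either of its sides, and sums over cuts count each cut once. The boundary $\Delta=\sum\Delta_I$ is a simple normal crossing divisor with one component for each cut. A point lies on $\Delta_I$ exactly when $I$ is the cut given by an edge of its dual tree. A collection of boundary divisors has a common point exactly when the cuts are pairwise \emph{compatible}, meaning that a side of one is contained in a side of the other. The intersection is then a product of smaller moduli spaces. All these spaces have torsion-free Picard group, and a map $q$ that forgets markings satisfies $Rq_*\cO=\cO$.

The divisor $\kappa=K_{\Mb_V}+\Delta$ is ample, $h^0(\kappa)=(n-2)!$, and
\begin{equation}\label{eq:kappa}
\kappa\sim_\Q\sum_I\Big(\frac{|I|\,|I^c|}{n-1}-1\Big)\Delta_I .
\end{equation}
Every coefficient in \eqref{eq:kappa} is positive. We call a cut even or odd according to the parity of $|I|$, and we put $E=\sum_{I\text{ even}}\Delta_I$.

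\subsection{Definition of the ring}
Let $\lambda\in\operatorname{Pic}(\Mb_V)\otimes\Q$ be the Hodge class of the double covers branched at the markings. The formula of Cornalba and Harris \cite{CH}, in the form given by \cite[Theorem~B]{Fedorchuk} with $p=2$, is
\begin{equation}\label{eq:lambda}
8\lambda=\kappa+E .
\end{equation}
The class $2\lambda$ is integral and base point free; we recover this in Proposition~\ref{prop:functions}.

\begin{definition}\label{def:A}
For even $w\ge0$, the spaces of \emph{hyperelliptic modular forms} and of \emph{cusp forms} of level two and weight $w$ are
\[
A_w(V)=H^0(\Mb_V,w\lambda),\qquad C_w(V)=H^0(\Mb_V,w\lambda-E).
\]
If $|B|=2$, we let $\Mb_B$ be a point and put $A_w(B)=C_w(B)=\C$.
\end{definition}

Put $X=\Proj A$. It comes with a morphism $\varphi:\Mb_V\to X$ and an ample line bundle $\cO_X(1)$ such that $\varphi_*\cO=\cO_X$ and $\varphi^*\cO_X(1)=2\lambda$. By \eqref{eq:lambda} the class $\lambda$ is big, so $\varphi$ is birational. The period map identifies $X$ with the normalization of a component of the closure of the hyperelliptic locus in the Satake compactification of level two; see \cite{FS}.

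\section{Reciprocals of graph monomials}

\subsection{The line bundles $L_T$}
Let $\Gamma$ be a graph on $V$ with integer edge multiplicities $e_{ij}$, possibly negative. Put
\[
Y_\Gamma=\prod_{i<j}(z_i-z_j)^{-e_{ij}},\qquad c_\Gamma(I)=\sum_{i\in I,\ j\notin I}e_{ij}.
\]
For a rational function $f$ of the $z_i$ and a subset $I\subset V$, let $\ord_If$ be the order in $t$ of $f$ after the substitution $z_i=y+ty_i$ for $i\in I$, where $y$ and the $y_i$ are new variables. If $f$ is a nonzero function on $M_V$, then $\ord_If$ is its order along $\Delta_I$ when $I$ is a cut, and is zero for all other subsets.

If every vertex of $\Gamma$ has valence $k$, then
\begin{equation}\label{eq:ord}
\ord_IY_\Gamma=\tfrac12\big(c_\Gamma(I)-k|I|\big).
\end{equation}
For $k=0$ the function $Y_\Gamma$ is a unit on $M_V$, with divisor $\frac12\sum c_\Gamma(I)\Delta_I$.

Let $T\subset V$ have even size. For a perfect matching $M$ of $T$ put
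\[
D_M=\sum_I\lfloor c_M(I)/2\rfloor\,\Delta_I .
\]
Since $c_M(I)\equiv|I\cap T|\pmod 2$, the divisor of $Y_M/Y_{M'}$ is $D_M-D_{M'}$. So there is a line bundle $L_T$ on $\Mb_V$ of which each $Y_M$ is a section, with zero divisor $D_M$. It is trivial if $|T|\le2$. We often write line bundles additively.

For $U\subset T$, say that a cut \emph{splits} $U$ if both of its sides meet $U$. Put
\[
Z_{T,U}=\sum\{\Delta_I:\ |I\cap T|\text{ is even and $I$ splits }U\}.
\]

\begin{proposition}\label{prop:bpf}
\begin{enumerate}
\item The sections $Y_M$ generate $L_T$.
\item For every $U\subset T$ the line bundle $2L_T-Z_{T,U}$ is base point free.
\item For distinct $u,v\in T$, multiplication by $1/(z_u-z_v)$ is an isomorphism from $L_{T\setminus\{u,v\}}$ onto $L_T(-Z_{T,\{u,v\}})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x\in\Mb_V$. From its dual tree delete every edge whose cut $I$ has $|I\cap T|$ even and does not split $U$. Each remaining component carries an even number of markings from $T$, and all of $U$ lies on one component. Draw the tree in the plane and walk once around each component, joining its markings from $T$ in the order they are met. This gives a graph $\Gamma$ on $T$ that is a disjoint union of even cycles, a doubled edge counting as a cycle. Hence $\Gamma=M+M'$ for two perfect matchings of $T$.

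One cycle contains $U$, so $c_\Gamma(I)\geq2$ for every cut that splits $U$. If $|I\cap T|$ is even, then so are $c_M(I)$ and $c_{M'}(I)$. It follows that $D_M+D_{M'}-Z_{T,U}$ is effective.

Now let $I$ be a cut of the tree. If its edge was deleted, then $c_\Gamma(I)=0$. Otherwise $c_\Gamma(I)\le2$, because the walk runs along that edge twice. So if $|I\cap T|$ is odd then $c_M(I)=c_{M'}(I)=1$, and if $\Delta_I$ occurs in $Z_{T,U}$ then $\{c_M(I),c_{M'}(I)\}=\{0,2\}$. In every case $\Delta_I$ has coefficient zero in $D_M+D_{M'}-Z_{T,U}$. This divisor therefore misses $x$, which proves (2). Taking $U=\emptyset$ proves (1).

For (3), let $M$ be a perfect matching of $T\setminus\{u,v\}$. Adding the edge $uv$ increases $\lfloor c_M(I)/2\rfloor$ exactly when $I$ splits $\{u,v\}$ and $c_M(I)$ is odd. Thus $D_{M+uv}=D_M+Z_{T,\{u,v\}}$.
\end{proof}

\subsection{Modular forms as rational functions}
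Write $L=L_V$, and fix a perfect matching $M$ of $V$.

\begin{proposition}\label{prop:functions}
The class of $L$ is $4\lambda$, and $2\lambda$ is integral and base point free. The space $A_{4k}(V)$ consists of the rational functions $f$ such that $f/Y_M^k$ is a regular function on $M_V$ and
\begin{equation}\label{eq:poles}
\ord_If+k\lfloor|I|/2\rfloor\ge0\qquad\text{for all }I\subset V .
\end{equation}
When $I$ is a cut, the left side of \eqref{eq:poles} is the order of vanishing of the form $f$ along $\Delta_I$.
\end{proposition}

\begin{proof}
The average of $c_M(I)$ over all perfect matchings is $|I|\,|I^c|/(n-1)$. Averaging the $D_M$ and comparing with \eqref{eq:kappa} gives $2L=\kappa+E$, so $L=4\lambda$. By \eqref{eq:ord} we have $\ord_IY_M=\lfloor c_M(I)/2\rfloor-\lfloor|I|/2\rfloor$, which gives the description of $H^0(kL)$.

Choose signs $\epsilon_i=\pm1$ with sum zero, and put $\epsilon(I)=\sum_{i\in I}\epsilon_i$. The graph $\Gamma$ with $e_{ij}=-\epsilon_i\epsilon_j$ has valence one everywhere, and $c_\Gamma(I)=\epsilon(I)^2$. So $Y_\Gamma$ is a section of $L$ with divisor $2\Theta_\epsilon$, where $\Theta_\epsilon=\sum\lfloor\epsilon(I)^2/4\rfloor\Delta_I$. Thus each $\Theta_\epsilon$ has class $2\lambda$. Given a point $x$, choose a matching $M'$ with $x\notin D_{M'}$, and give opposite signs to the two ends of each of its edges. Then $|\epsilon(I)|\le c_{M'}(I)\le1$ whenever $x\in\Delta_I$, so $x\notin\Theta_\epsilon$.
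\end{proof}

For $B=\{i,j\}$ we accordingly identify $A_{4k}(B)$ with the span of $(z_i-z_j)^{-k}$.

\begin{remark}
Multiplying $f\in A_{4k}$ by $\prod_{i<j}(z_i-z_j)^k$ gives a projective invariant of degree $2gk$ in each point. This is the embedding of $R$ in the ring of \cite{HMSV1}. It sends the section with divisor $2\Theta_\epsilon$ to $\prod_{i<j,\ \epsilon_i=\epsilon_j}(z_i-z_j)^2$, which is Thomae's expression for the eighth power of a theta constant.
\end{remark}

\begin{example}\label{ex:edmonds}
Let $\Gamma$ be a $k$-regular multigraph on $V$. By \eqref{eq:ord} and \eqref{eq:poles}, the function $Y_\Gamma$ is a modular form of weight $4k$ exactly when every odd cut contains at least $k$ edges. These are Edmonds' inequalities for the perfect matching polytope \cite{Edmonds}.
\end{example}

\section{A filtration of $A$ by the boundary}\label{sec:filtration}

\subsection{Restriction to even strata}
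An \emph{even partition} is a partition of $V$ into nonempty blocks of even size. Let $\tau$ be a set of pairwise compatible even cuts, and let $\Delta_\tau$ be the intersection of their divisors. The components of a general curve in $\Delta_\tau$ divide the markings into an even partition $\sigma(\tau)$. The forgetful maps $\Mb_V\to\Mb_B$ restrict to a map
\[
q:\Delta_\tau\longrightarrow\prod_{B\in\sigma(\tau)}\Mb_B .
\]
This map forgets the nodes and the unmarked components, so $Rq_*\cO=\cO$.

\begin{lemma}\label{lem:restrict}
The restriction of $2\lambda$ to $\Delta_\tau$ is $q^*(\boxtimes_B\,2\lambda)$. Hence for even $w$
\[
H^*(\Delta_\tau,w\lambda)=\bigotimes_{B\in\sigma(\tau)}H^*(\Mb_B,w\lambda).
\]
\end{lemma}

\begin{proof}
Let $M$ be a union of perfect matchings $M_B$ of the blocks. Then $D_M$ does not contain $\Delta_\tau$. A cut $J$ compatible with $\tau$ splits at most one block $B$, and then $c_M(J)=c_{M_B}(J\cap B)$. So $D_M$ restricts to the pullback of the sum of the $D_{M_B}$. This proves the claim for $4\lambda$. It follows for $2\lambda$ because $\operatorname{Pic}(\Delta_\tau)$ has no torsion.
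\end{proof}

For an even partition $\pi$ let $\Delta_\pi=\bigcap_{B\in\pi}\Delta_B$, with $\Delta_{\{V\}}=\Mb_V$. Restriction to $\Delta_\pi$ gives maps
\[
\rho_\pi:A_w(V)\longrightarrow\bigotimes_{B\in\pi}A_w(B),
\]
which together form a ring homomorphism. Put
\[
C^\pi_w=\bigotimes_{B\in\pi}C_w(B),
\]
and write $|\pi|$ for the number of blocks.

\begin{lemma}\label{lem:cusp}
If $\rho_\sigma f=0$ for all $\sigma$ with $|\sigma|>|\pi|$, then $\rho_\pi f\in C^\pi_w$.
\end{lemma}

\begin{proof}
Let $B=B'\sqcup B''$ be an even cut of a block of $\pi$, and let $\sigma$ be the resulting refinement. Then $\Delta_\sigma\cap\Delta_\pi$ maps onto the product of $\Delta_{B'}\subset\Mb_B$ with the other factors. So $\rho_\pi f$ vanishes on this divisor.
\end{proof}

\subsection{Products of cusp forms}
In weights divisible by four, forms on disjoint sets of points can be multiplied as functions.

\begin{proposition}\label{prop:cumulant}
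For $k\ge1$, multiplication of functions is an isomorphism
\[
\bigoplus_{\pi\text{ even}}C^\pi_{4k}\ \longrightarrow\ A_{4k}(V).
\]
Restriction to $\Delta_\tau$ is the projection onto the summands for which $\pi$ refines $\sigma(\tau)$.
\end{proposition}

\begin{proof}
Let $f=\prod_{B\in\pi}f_B$ with $f_B\in C_{4k}(B)$, and let $M$ be a union of perfect matchings of the blocks of $\pi$. Then $f/Y_M^k$ is regular on $M_V$, and for any $J\subset V$
\[
\ord_Jf=\sum_B\ord_{J\cap B}f_B\ \ge\ -k\sum_B\lfloor|J\cap B|/2\rfloor\ \ge\ -k\lfloor|J|/2\rfloor .
\]
So $f\in A_{4k}(V)$. Suppose that $|J|$ is even and equality holds throughout. Then every $|J\cap B|$ is even, and since $f_B$ is a cusp form, $J\cap B$ is $\emptyset$ or $B$. Hence $f$ vanishes on $\Delta_\tau$ unless every cut in $\tau$ is a union of blocks of $\pi$, that is, unless $\pi$ refines $\sigma(\tau)$. If $\pi$ does refine $\sigma(\tau)$, then $f/Y_M^k$ is pulled back from $\prod_{B\in\sigma(\tau)}\Mb_B$. The restriction of $f$ is then the same product, with its factors grouped by the blocks of $\sigma(\tau)$.

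In particular $\rho_\pi$ is the identity on $C^\pi_{4k}$, and it kills $C^{\pi'}_{4k}$ whenever $\pi'\ne\pi$ and $|\pi'|\le|\pi|$. Injectivity follows by considering a nonzero component with the most blocks.

For surjectivity, let $0\ne f\in A_{4k}(V)$, and let $s$ be the largest value of $|\pi|$ for which $\rho_\pi f\ne0$. By Lemma~\ref{lem:cusp}, $\rho_\pi f\in C^\pi_{4k}$ whenever $|\pi|=s$. Subtracting these elements from $f$ lowers $s$ or gives zero, and we conclude by induction. The last assertion follows by applying the decomposition to each block of $\sigma(\tau)$.
\end{proof}

\begin{corollary}\label{cor:low}
The $Y_M$ are a basis of $A_4$. The products $Y_MY_{M'}$ span $A_8$, and
\[
\dim A_8=\sum_{\pi\text{ even}}\ \prod_{B\in\pi}(|B|-2)!\,.
\]
\end{corollary}

\begin{proof}
Let $m=|B|\ge4$. An element of $C_4(B)$ has no poles as a function of any one variable and tends to zero at infinity, so it vanishes. Thus only partitions into pairs contribute to $A_4$.

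By \eqref{eq:lambda}, $C_8(B)=H^0(\Mb_B,\kappa)$ has dimension $(m-2)!$. By \eqref{eq:ord} it contains $Y_\Gamma$ for every Hamiltonian cycle $\Gamma$ on $B$. Fix $u,v\in B$ and consider the $(m-2)!$ cycles $(u,i_1,\dots,i_{m-2},v)$. Multiplying their functions by $z_v^2$ and letting $z_v\to\infty$ gives, up to sign,
\[
\frac1{(z_u-z_{i_1})(z_{i_1}-z_{i_2})\cdots(z_{i_{m-3}}-z_{i_{m-2}})}.
\]
The iterated residue at $z_{i_1}=z_u$, then $z_{i_2}=z_u$, and so on, is nonzero on this function and zero on those of all other orderings. So the cycles give a basis of $C_8(B)$. A disjoint union of even cycles is a sum of two perfect matchings, and the remaining claims follow from Proposition~\ref{prop:cumulant}.
\end{proof}

\subsection{The ideals $J_s$}
Let $J_s\subset A$ be the ideal of forms that vanish on $\Delta_\sigma$ for all even partitions with $|\sigma|>s$. Then
\[
0=J_0\subset J_1\subset\dots\subset J_{g+1}=A .
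\]
By Lemma~\ref{lem:cusp}, the maps $\rho_\pi$ give injections
\begin{equation}\label{eq:graded}
(J_s/J_{s-1})_w\ \hookrightarrow\ \bigoplus_{|\pi|=s}C^\pi_w ,
\end{equation}
compatible with the action of $A$. By Proposition~\ref{prop:cumulant} these are bijective when $w$ is a positive multiple of four.

\section{The module of cusp forms}\label{sec:cusp}

\subsection{Divisors of small defect}

\begin{definition}
A divisor $D$ on $\Mb_V$ has \emph{defect at most $\delta$} if $D+G$ is nef for some $\Q$-divisor $G=\sum g_I\Delta_I$ with $0\le g_I\le\delta$. It has \emph{defect less than $\delta$} if this holds for some smaller bound.
\end{definition}

A nef divisor has defect at most zero, and bounds on the defect add when divisors are added.

\begin{lemma}\label{lem:vanishing}
If an integral divisor $D$ has defect less than $1$, then $H^i(\kappa+D)=0$ for all $i>0$. In particular $H^i(w\lambda-E)=0$ for $i>0$ and even $w\ge8$.
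\end{lemma}

\begin{proof}
We use the Kawamata--Viehweg theorem \cite[Theorem~9.1.18]{Lazarsfeld}. It says that on a smooth projective variety $H^i(K+P)=0$ for $i>0$, if the integral divisor $P$ is the sum of a nef and big $\Q$-divisor and a simple normal crossing $\Q$-divisor with coefficients in $[0,1)$. Let $H$ be the ample divisor on the right side of \eqref{eq:kappa}. For small rational $\varepsilon>0$,
\[
\Delta+D=(D+G+\varepsilon H)+(\Delta-G-\varepsilon H)
\]
is such a sum. The last statement follows because $w\lambda-E=\kappa+(w-8)\lambda$.
\end{proof}

\begin{lemma}\label{lem:defect}
The divisor $L_T-Z_{T,U}$ has defect at most $1/2$. If $|U|=3$, it has defect at most $1/3$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bpf}(2), $L_T-\frac12Z_{T,U}$ is nef. A cut that splits a set of three points splits exactly two of its three pairs. So for $|U|=3$, Proposition~\ref{prop:bpf}(3) gives
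\[
L_T-\tfrac23Z_{T,U}=\tfrac13\sum_{\{u,v\}\subset U}L_{T\setminus\{u,v\}},
\]
which is nef by Proposition~\ref{prop:bpf}(1).
\end{proof}

\subsection{The syzygies of the matchings}
Let $F_T$ be the vector space with basis the perfect matchings of $T$. Define a vector bundle $\cK_T$ by the exact sequence
\begin{equation}\label{eq:kernel}
0\to\cK_T\to F_T\otimes\cO\to L_T\to0 .
\end{equation}
We have $\cK_T=0$ for $|T|\le2$. We write $\cK=\cK_V$, and note that $F_V=A_4$.

Suppose that $|T|\ge4$, and fix $v\in T$. Put
\[
P_s=\bigoplus_{v\in U\subset T,\ |U|=s}L_T(-Z_{T,U}),
\]
so that $P_1=L_T$. For $j\in U\setminus\{v\}$ there is an inclusion $L_T(-Z_{T,U})\subset L_T(-Z_{T,U\setminus\{j\}})$. With the usual alternating signs, these inclusions define a differential $P_s\to P_{s-1}$.

\begin{lemma}\label{lem:taylor}
The complex $0\to P_{|T|}\to\dots\to P_2\to P_1\to0$ is exact.
\end{lemma}

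\begin{proof}
The reduced divisor $Z_{T,U}$ is the union of the $Z_{T,\{v,j\}}$ for $j\in U\setminus\{v\}$. Given a point $x$, choose a matching $M$ of $T$ with $x\notin D_M$, and let $j$ be the partner of $v$ in $M$. Since $Z_{T,\{v,j\}}\le D_M$, we have $Z_{T,U\cup\{j\}}=Z_{T,U}$ near $x$ for every $U\ni v$. So near $x$ the complex is the cone of the identity map of the subcomplex with $j\notin U$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\mathcal G$ be a vector bundle and let $i\ge1$. Suppose that
\[
H^{i+|U|-3}\big(\mathcal G\otimes L_T(-Z_{T,U})\big)=0
\]
whenever $U\subset T\subset V$, $|T|$ is even and $|U|\ge3$. Then $H^i(\mathcal G\otimes\cK_T)=0$ for all $T$.
\end{lemma}

\begin{proof}
We use induction on $|T|$. Sort the matchings of $T$ by the partner of $v$. By Proposition~\ref{prop:bpf}(3), this factors the surjection in \eqref{eq:kernel} into two surjections
\[
\bigoplus_{j\in T\setminus\{v\}}F_{T\setminus\{v,j\}}\otimes\cO\ \longrightarrow\ \bigoplus_{j\in T\setminus\{v\}}L_{T\setminus\{v,j\}}=P_2\ \longrightarrow\ P_1 .
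\]
If $Q$ is the kernel of the second map, we get an exact sequence
\[
0\to\bigoplus_j\cK_{T\setminus\{v,j\}}\to\cK_T\to Q\to0 .
\]
By Lemma~\ref{lem:taylor}, $Q$ has the finite resolution $\dots\to P_4\to P_3$. The hypothesis therefore gives $H^i(\mathcal G\otimes Q)=0$, and induction applies to the terms on the left.
\end{proof}

\begin{theorem}\label{thm:kernel}
For every nef divisor $N$ on $\Mb_V$,
\[
H^1\big(\cK(\kappa+N)\big)=0\qquad\text{and}\qquad H^1\big(\cK\otimes\cK(\kappa+N)\big)=0 .
\]
\end{theorem}

\begin{proof}
We first prove two statements about an integral divisor $D$.
\begin{itemize}
\item[(a)] If $D$ has defect less than $1/2$, then $H^1(\cK(\kappa+D))=0$.
\item[(b)] If $D$ has defect less than $1$, then $H^i(\cK(\kappa+D))=0$ for $i\ge2$.
\end{itemize}
In case (a), every divisor $D+L_T-Z_{T,U}$ has defect less than $1$ by Lemma~\ref{lem:defect}. So by Lemma~\ref{lem:vanishing}, the hypothesis of Lemma~\ref{lem:reduce} holds for $\mathcal G=\cO(\kappa+D)$. In case (b), the sequence \eqref{eq:kernel} places the group between $H^{i-1}(\kappa+D+L)$ and $F_V\otimes H^i(\kappa+D)$. Both vanish by Lemma~\ref{lem:vanishing}.

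The first assertion of the theorem is (a) with $D=N$. For the second, apply Lemma~\ref{lem:reduce} with $i=1$ and $\mathcal G=\cK(\kappa+N)$. We need
\[
H^{|U|-2}\big(\cK(\kappa+D)\big)=0\qquad\text{for }D=N+L_T-Z_{T,U}.
\]
If $|U|=3$, then $D$ has defect at most $1/3$, and (a) applies. If $|U|\ge4$, then $D$ has defect at most $1/2$, and (b) applies.
\end{proof}

\subsection{Generators and relations for cusp forms}
Let $S=\Sym A_4$, with $A_4$ in degree one. A graded $S$-module $W=\bigoplus_{k\ge0}W_k$ is \emph{linearly presented} if it is generated by $W_0$ and its relations are generated in degree one. Put
\[
K_k(W)=\ker\big(W_k\otimes A_4\to W_{k+1}\big).
\]
Then $K(W)=\bigoplus_{k\ge0}K_k(W)$ is an $S$-module through the first tensor factor.

\begin{lemma}\label{lem:linear}
If $W$ and $K(W)$ are generated in degree zero, then $W$ is linearly presented.
\end{lemma}

\begin{proof}
Let $W'$ be the quotient of $W_0\otimes S$ by the submodule generated by $K_0(W)$. Suppose that $W'_k\to W_k$ is bijective. Then $W'_{k+1}$ is a quotient of $W_k\otimes A_4$. The subspace $K_k(W)=S_k\,K_0(W)$ maps to zero in this quotient, so $W'_{k+1}\to W_{k+1}$ is bijective as well.
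\end{proof}

\begin{theorem}\label{thm:cusp}
For every even partition $\pi$ and every even $w\ge8$, the $S$-module $\bigoplus_{k\ge0}C^\pi_{w+4k}$ is linearly presented.
\end{theorem}

\begin{proof}
Call this module $W$. For a block $B$, let $W^B=\bigoplus_kC_{w+4k}(B)$, a module over $\Sym A_4(B)$. We claim that $W^B$ and $K(W^B)$ are generated in degree zero. This is clear if $|B|=2$. Otherwise put $N=(w-8+4k)\lambda$ on $\Mb_B$, so that
\[
W^B_k=H^0(\kappa+N),\qquad K_k(W^B)=H^0\big(\cK(\kappa+N)\big).
\]
By \eqref{eq:kernel}, the cokernels of
\[
W^B_k\otimes A_4(B)\to W^B_{k+1}\qquad\text{and}\qquad K_k(W^B)\otimes A_4(B)\to K_{k+1}(W^B)
\]
embed in the two groups of Theorem~\ref{thm:kernel}. This proves the claim.

Now $W_k=\bigotimes_BW^B_k$, and $A_4(V)$ acts through the surjection $\rho_\pi$ onto $\bigotimes_BA_4(B)$. So $W$ is generated in degree zero. The module $K(W)$ contains $W\otimes\ker(\rho_\pi|_{A_4})$. The quotient in degree $k$ is the kernel of a tensor product of surjections, namely
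\[
\sum_{B\in\pi}\ K_k(W^B)\otimes\bigotimes_{B'\ne B}\big(W^{B'}_k\otimes A_4(B')\big).
\]
By the claim, both the submodule and the quotient are generated in degree zero. Now apply Lemma~\ref{lem:linear}.
\end{proof}

\section{The ring of modular forms}

\subsection{Lifting generators and relations}\label{sec:lifting}
We first complete the description of the graded pieces of our filtration.

\begin{lemma}\label{lem:onto}
The map \eqref{eq:graded} is bijective for every even $w\ge8$.
\end{lemma}

\begin{proof}
Let $\mathcal J_s$ be the direct image under $\varphi$ of the ideal sheaf of $\bigcup_{|\sigma|>s}\Delta_\sigma$. Let $\mathcal C_\pi$ be the direct image under $\varphi$ of the line bundle $q^*(\boxtimes_B\cO(-E))$ on $\Delta_\pi$. After twisting by $\cO_X(w/2)$, these sheaves have global sections $(J_s)_w$ and $C^\pi_w$. Thus \eqref{eq:graded} gives an exact sequence
\[
0\to\mathcal J_{s-1}\to\mathcal J_s\to\bigoplus_{|\pi|=s}\mathcal C_\pi\to0 .
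\]
It is exact on the right because \eqref{eq:graded} is onto for arbitrarily large $w$.

By the Leray spectral sequence, $H^1(X,\mathcal C_\pi(w/2))$ embeds in
\[
H^1\Big(\prod_{B\in\pi}\Mb_B,\ \boxtimes_B(w\lambda-E)\Big).
\]
This group is zero for $w\ge8$, by Lemma~\ref{lem:vanishing} and the K\"unneth formula. By induction on $s$ we get $H^1(X,\mathcal J_s(w/2))=0$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:presentation}
Parts (1), (2) and (3) of the Main Theorem hold.
\end{theorem}

\begin{proof}
We grade all $S$-modules by weight. Fix $w\in\{8,10\}$. By Lemma~\ref{lem:onto}, the module $\bigoplus_{k\ge0}A_{w+4k}$ has a finite filtration whose quotients are sums of the modules of Theorem~\ref{thm:cusp}. So it is generated in weight $w$, and its $\Tor_1^S(-,\C)$ is concentrated in weight $w+4$.

Take $w=8$. Together with Corollary~\ref{cor:low}, this shows that $S\to R$ is onto, which proves (1). The quotient of $R$ by $\bigoplus_kA_{8+4k}$ is an extension of copies of $\C$ in weights $0$ and $4$, so its $\Tor_1$ lies in weights at most $8$. Hence $\Tor_1^S(R,\C)$ lies in weights at most $12$. This says that the kernel $\mathfrak a$ of $S\to R$ is generated in degrees at most three. It has no linear elements, since the $Y_M$ are independent.

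The second Veronese subring of $S$ has quadratic relations, and its intersection with $\mathfrak a$ is generated by the elements of $\mathfrak a$ of degrees two and four. This proves (2).

Take $w=10$. The same argument shows that the $S$-module $R'=\bigoplus_kA_{4k+2}$ has generators $u_1,\dots,u_r$ in weights at most $10$ and relations in weights at most $14$. The $Y_M$ and the $u_i$ generate $A=R\oplus R'$. As relations, take the generators of $\mathfrak a$, the relations of the module $R'$, and an expression for each product $u_iu_j\in R$ as a polynomial in the $Y_M$. The last relations reduce any polynomial to one of degree at most one in the $u_i$, so the list is complete. All these relations have weight at most $20$, which proves (3).
\end{proof}

\subsection{Application: $R$ is Cohen--Macaulay}\label{sec:CM}

\begin{proposition}\label{prop:acyclic}
We have $H^i(\Mb_V,kL)=0$ for all $i>0$ and $k\ge0$.
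\end{proposition}

\begin{proof}
The case $k=0$ holds because $\Mb_V$ is rational. For $k\geq1$ we use induction on $n$. By Lemma~\ref{lem:restrict}, we may assume that $kL$ has no higher cohomology on any $\Delta_\tau$ with $\tau\ne\emptyset$.

Suppose $k\ge2$. The sheaf $\cO_E$ has a Mayer--Vietoris resolution by the sheaves $\cO_{\Delta_\tau}$, so $H^*(E,kL)$ is the cohomology of the complex formed by the spaces $H^0(\Delta_\tau,kL)$. By Proposition~\ref{prop:cumulant}, this complex is the direct sum, over $\pi\ne\{V\}$, of the cochain complexes of simplicial complexes $\Sigma_\pi$ with coefficients in $C^\pi_{4k}$. Here $\Sigma_\pi$ consists of the compatible sets of cuts that are unions of blocks of $\pi$. A single block is compatible with all such cuts, so $\Sigma_\pi$ is a cone. Thus $H^i(E,kL)=0$ for $i>0$. Also $H^i(kL-E)=0$ by Lemma~\ref{lem:vanishing}, and the result follows.

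Suppose $k=1$, and fix $u\in V$. The map forgetting $u$ is a flat family of nodal rational curves with disjoint sections $\Delta_{\{u,j\}}$. The bundle $L$ has no higher cohomology on these sections. So it suffices to show that $L'=L-\sum_j\Delta_{\{u,j\}}$ has no cohomology on any fiber.

A component $P$ of a fiber divides $V\setminus\{u\}$ into branches $B_1,\dots,B_r$, one for each node or marking on $P$. Choose $M$ such that $D_M$ does not contain $P$. Then $c_M(B_a)$ is $1$ for a branch of odd size and $0$ for a branch of even size. The boundary divisors that meet $P$ without containing it are the $\Delta_{B_a\cup\{u\}}$, and each meets it transversally at one point. Such a divisor has coefficient $1$ in $D_M$ if $B_a$ is odd and does not contain the partner of $u$, and coefficient $0$ otherwise. Therefore
\[
\deg L'|_P=\#\{\text{nodes of $P$ whose branch is odd}\}-1 .
\]
Since $|V\setminus\{u\}|$ is odd, each node of the fiber is counted on exactly one of its two components. Orient the corresponding edge of the dual tree away from that component. Then the degree of $L'$ on each component is its outdegree minus one. A section of $L'$ vanishes on the sinks, and then on every component in turn, working backwards along the edges. The total degree is $-1$, so the Euler characteristic is zero and $H^1$ vanishes too.
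\end{proof}

\begin{theorem}\label{thm:CM}
Part (4) of the Main Theorem holds.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:acyclic} for large $k$ gives $R^i\varphi_*\cO=0$ for $i>0$. So $X$ has rational singularities, and $H^i(X,\cO_X(2k))=H^i(\Mb_V,kL)$ for all $i$ and $k$. Since $L$ is nef and big, these groups vanish for $k<0$ and $i<\dim X$, by Kawamata--Viehweg vanishing and Serre duality. They vanish for $k\ge0$ and $i>0$ by Proposition~\ref{prop:acyclic}. Thus $R=\bigoplus_{k\in\mathbb Z}H^0(X,\cO_X(2k))$ and all intermediate cohomology vanishes, so $R$ is Cohen--Macaulay.
\end{proof}

Taking invariants of the symmetric group, which preserves the Cohen--Macaulay property in characteristic zero, gives the following. For $g=3$ it is proved in all weights in \cite{CvdG}.

\begin{corollary}
For every $g\geq2$, the ring of hyperelliptic modular forms of level one and weight divisible by four is Cohen--Macaulay.
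\end{corollary}

\subsection{Some examples}\label{sec:examples}
We write $z_{ij}=z_i-z_j$.

\subsubsection{Four points}
The generators of $R$ are
\[
a=\frac1{z_{12}z_{34}},\qquad b=\frac1{z_{13}z_{42}},\qquad c=\frac1{z_{14}z_{23}},
\]
and the Pl\"ucker relation becomes $ab+bc+ca=0$. Here $\Mb_V=\mathbb P^1$, $\kappa=\cO(1)$ and $\cK=\cO(-1)^2$. So Theorem~\ref{thm:kernel} would be false with a third factor of $\cK$.

\subsubsection{Six points}
Corollary~\ref{cor:low} gives $\dim A_4=15$ and $\dim A_8=24+15\cdot2+15=69$. These are the dimensions in degrees two and four of the coordinate ring of the Igusa quartic in $\mathbb P^4$.

\subsubsection{Eight points}
We get $\dim A_4=105$, in agreement with \cite[Proposition~5.4]{FS}, and $\dim A_8=720+672+140+420+105=2057$.

\subsubsection{Ten points}
By Thomae's formula, the fourth powers of the theta constants span a Specht module whose dimension is the $(g+1)$st Catalan number. For $g=4$ this is $42$, so their pairwise products span at most $903$ dimensions, while $\dim A_4=945$. The same count shows that they fail to generate $A$ for every $g\ge4$.

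The Petersen graph $\Gamma$ is cubic and has no bridge, so $Y_\Gamma\in A_{12}$ by Example~\ref{ex:edmonds}. This graph is not a sum of three perfect matchings. Nevertheless, the Main Theorem shows that $Y_\Gamma$ is a linear combination of products $Y_MY_{M'}Y_{M''}$.

\end{document}
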